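\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\e}{\epsilon}
\newcommand{\HH}{{\mathfrak H}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\hq}{{\hat q}}
\newcommand{\SL}{{\rm SL}}

\title{\bf Percolation crossing formulas and sharp uniqueness theorems for second-order modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diamantis and Kleban \cite{DK} proved that three crossing densities of critical percolation are second-order modular forms on $\G(2)$. They characterized them by their transformation laws, given the conformal dimensions, an auxiliary form derived from Cardy's formula, several constants, and growth conditions at the cusps. We show that the densities, written in weight $4$, (i) are second-order forms on $\G^0(2)$ and on no larger group, (ii) can be characterized, together with the formulas of Cardy and Watts, with no prescribed dimension, character or auxiliary form and no growth condition off the imaginary axis, and (iii) are each determined up to a factor by their own exponents, under a coefficient bound which is best possible.

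The main new hypothesis is a parity condition. We show that it cannot be omitted, and give an optimal quantitative relaxation of it.
\end{abstract}

\section{Introduction}

Critical percolation on a rectangle of aspect ratio $r$ gives rise to several explicit functions of $r$. Cardy \cite{C} found the probability $\Pi_h$ of a horizontal crossing, Watts \cite{W} the probability $\Pi_{hv}=\Pi_h-\Pi_{h\bar v}$ of crossings in both directions, and Cardy \cite{C2} the mean number $\mathcal N_h$ of horizontally crossing clusters. Proofs for the triangular lattice are due to Smirnov \cite{S}, Dub\'edat \cite{D}, and Hongler and Smirnov \cite{HS}, respectively.

Kleban and Zagier \cite{KZ} discovered that such functions can be recovered from their modular behavior in $z=ir$. Their Theorem 1 is the model for this paper. It says that an even conformal block of positive dimension satisfying $\Pi(r)+\Pi(1/r)=1$ must be Cardy's function (the terminology is recalled in Section \ref{cross}). Neither the dimension $1/3$ nor any bound on the coefficients is assumed. Their result on Watts' formula \cite[Theorem 3]{KZ} is less complete, since it assumes polynomial growth and leaves two parameters free. An analogue of their Theorem 1 for a parallelogram has recently been obtained by Strouse \cite{St}.

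Simmons, Kleban and Ziff \cite{SKZ} computed three crossing densities from which $\Pi_h$, $\Pi_{h\bar v}$ and $\mathcal N_h$ follow by integration. Diamantis and Kleban showed that these are second-order modular forms on $\G(2)$ \cite[Theorem 3.1]{DK}, and gave a Hamburger-type theorem for them \cite[Theorems 4.2 and 4.5]{DK}. Its hypotheses include the dimensions of the blocks, an auxiliary form carrying the character of Cardy's formula, the values of several constants, and bounds at the cusp $-1$, which does not correspond to any rectangle. Our aim is to remove these assumptions.

Theorem \ref{group} shows that the densities are second-order forms on the larger group $\G^0(2)$, and that this group is maximal. Its only cusps are the two ends $r=\infty$ and $r=0$ of the physical range.

Theorem \ref{pair} treats the first two densities. Its hypotheses are duality and the block form of two expansions, one of them even, with the dimensions left unknown. There are exactly three solutions, all of which contain Cardy's formula. They correspond to horizontal and vertical crossings that are mutually exclusive, independent, or governed by Watts' formula. Positive correlation therefore singles out percolation. Theorem \ref{number} characterizes the third density in a similar way. No growth condition off the imaginary axis occurs in either theorem.

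Theorem \ref{single} is a Hamburger theorem for a single function, in any real weight and for a three-parameter range of dimensions. It implies that each density is determined up to a factor by its exponents alone, provided that its coefficients satisfy a subexponential bound. That bound is optimal.

Our hypotheses are not a subset of those of \cite{DK}. In particular, we require the blocks at $r=0$ to be even. Section \ref{sharp} shows that some such condition is unavoidable. In Theorem \ref{pair} it can be relaxed to a mean-square bound on the odd coefficients, whose sharp order we determine. In the characterization of a single density, uniqueness is lost if even one further exponent $\nu\ge0$ is allowed. As in \cite{KZ} and \cite{DK}, the block form is a hypothesis, and we do not derive it from the lattice model.

\section{Crossing probabilities}\label{cross}

Let $z=x+iy$ lie in the upper half-plane $\HH$, and write $\hq^{\alpha}=e^{\pi i\alpha z}$. Estimates as $y\to\infty$ are understood to be uniform for bounded $x$. Put
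$$T=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad S=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad V=ST^{-1}S^{-1}=\begin{pmatrix}1&0\\1&1\end{pmatrix},\quad J=V^{-1}T^2.$$
We compute with matrices modulo $\pm1$. Then $\G(2)$ is generated by $T^2$ and $V^2$, and
\begin{equation}\label{rel}
STS=T^{-1}ST^{-1},\qquad J^2=1,\qquad TS=VT^{-1}.
\end{equation}
For even $k$ and $\g$ with bottom row $(c,d)$, let $(f|_k\g)(z)=(cz+d)^{-k}f(\g z)$, extended linearly to the group ring. We usually omit $k$. Crossing functions have weight $0$, their derivatives weight $2$, and the densities defined below weight $4$.

Following \cite{KZ}, a {\it conformal block}, or simply a block, of dimension $\alpha\in\mathbb R$ is a series $\sum_{n\ge0}a_n\hq^{n+\alpha}$ with $a_0\ne0$ which converges for all $z=ir$, $r>0$, and hence on $\HH$. It is {\it even} if $a_n=0$ for all odd $n$. A block is an eigenfunction of $T^2$, and an even block is an eigenfunction of $T$ with eigenvalue $e^{\pi i\alpha}$. We identify a block with its restriction to the imaginary axis. Note that $f|S$ makes sense for a function given only on that axis.

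We need some classical facts about the Jacobi theta functions and Dedekind's function $\eta$ (see \cite[Chapter 7]{R}). The cross-ratio of the rectangle is $\lambda(ir)$, where
$$\lambda=\theta_2^4/\theta_3^4=1-\theta_4^4/\theta_3^4=16\hq+\cdots,\qquad 16\,\eta^{12}=\theta_3^{12}\lambda(1-\lambda).$$
The theta functions have no zeros in $\HH$, and $\theta_2^4$ is an even block of dimension $1$. In weight $2$,
$$(\theta_2^4,\theta_3^4,\theta_4^4)|T=(-\theta_2^4,\theta_4^4,\theta_3^4),\qquad(\theta_2^4,\theta_3^4,\theta_4^4)|S=-(\theta_4^4,\theta_3^4,\theta_2^4).$$
Let $\ell=\log\lambda$ and $m=\log(1-\lambda)$, taken real on the imaginary axis. Then
$$\ell'=\pi i\theta_4^4,\quad m'=-\pi i\theta_2^4,\quad \ell|S=m,\quad m|T=-m,\quad \ell|T=\ell-m+\pi i.$$
Thus the space $L$ spanned by $1,\ell,m$ is stable under $\SL_2(\Z)$. We write
$$f\equiv g\quad\text{if}\quad f-g\in L.$$
The elements of $L$ that tend to $0$ at $i\infty$ are the multiples of $m$. The derivatives of the elements of $L$ form the two-dimensional space $M_2(\G(2))$, which contains no line stable under both $S$ and $T$.

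Put $\kappa=\sqrt3/(4\pi)$ and $H(t)={}_2F_1(1,4/3;5/3;t)=\sum_{j\ge0} h_jt^j$. The three crossing functions are
$$\Pi_h=\frac{\Gamma(2/3)}{\Gamma(1/3)^2}\int_0^\lambda\frac{dt}{(t(1-t))^{2/3}},\qquad \Pi_{h\bar v}=2\kappa\int_0^\lambda H(t)\,dt,$$
$$M_h:=\mathcal N_h-\Pi_h=-\kappa m-\tfrac12\Pi_{h\bar v},$$
the last in the form given by Maier \cite{M}. They extend holomorphically to $\HH$, and are blocks of dimensions $1/3$, $1$ and $2$. By \cite[Sections 2 and 3]{KZ},
\begin{equation}\label{dual}
\Pi_h|S=1-\Pi_h,\qquad \Pi_{hv}|S=\Pi_{hv},
\end{equation}
and $\Pi_h'$ is a multiple of $\eta^4$. So $\Pi_h$ is even, and $\Pi_h|T=\xi\,\Pi_h$ with $\xi=e^{\pi i/3}$. We denote the character of $\eta^4$ by $\chi$. From (\ref{dual}) we get
\begin{equation}\label{MS}
M_h|S=-\kappa\ell-\tfrac12+\Pi_h-\tfrac12\Pi_{h\bar v}\equiv M_h+\Pi_h.
\end{equation}

The densities of \cite{SKZ}, normalized as in \cite{DK}, are
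$$p_{\bar b}=\frac{\kappa}{3}\,\frac{(1+\lambda)H(\lambda)+2}{1-\lambda},\quad p_b=\frac{\kappa}{3}\,\frac{(1+\lambda)H(1-\lambda)-2}{1-\lambda},\quad p_\nu=\frac{\kappa}{(1-\lambda)^2}-p_{\bar b}.$$
(The third is called $n$ in \cite{DK}.) By \cite[Section V]{SKZ}, the integral $U=\int_0^\lambda s^{-1}\int_0^sp(t)\,dt\,ds$ equals $\frac12\Pi_{h\bar v}$, $\Pi_h-\frac12\Pi_{h\bar v}$ and $M_h$ in the three cases. The second of these is the probability that a crossing cluster touches the bottom edge. The first is the probability that crossing clusters exist but none touches it. Since $d^2U/d\ell^2=\lambda p$, we define the {\it density} of any $C^2$ function $U$ on the imaginary axis to be
$$\D U:=\theta_4^8\,\frac{d^2U}{d\ell^2}=-\frac{\theta_4^4}{\pi^2}\left(\frac{U'}{\theta_4^4}\right)',$$
and we put
$$P_{\bar b}=\D(\tfrac12\Pi_{h\bar v}),\qquad P_b=\D(\Pi_h-\tfrac12\Pi_{h\bar v}),\qquad P_\nu=\D M_h.$$
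Apart from the factor $-\pi^{-2}$, these are the functions $(\lambda')^2p/\lambda$ of \cite[Theorem 4.5]{DK}. The chain rule gives
\begin{equation}\label{cov}
(\D U)|S=\theta_2^8\,\frac{d^2(U|S)}{dm^2},\qquad (\D U)|TS=-\frac{\theta_3^4}{\pi^2}\left(\frac{(U|TS)'}{\theta_3^4}\right)',
\end{equation}
the second formula for $U$ holomorphic on $\HH$. Direct differentiation shows that
\begin{equation}\label{FE}
\begin{split}
F&:=P_b+P_{\bar b}=\D\Pi_h=\text{const}\cdot\eta^4(\theta_2^4+\theta_3^4),\\
E&:=P_\nu+P_{\bar b}=-\kappa\,\D m=\kappa\,\theta_2^4\theta_3^4.
\end{split}
\end{equation}

\begin{prop}\label{blocks}
The block $M_h$ is even. Each function $P$ in the following table is a sum of blocks, and $P|S$ is a sum of even blocks, of the dimensions shown.
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
 & $F$ & $E$ & $P_{\bar b}$ & $P_b$ & $P_\nu$\\ \hline
$P$ & $1/3$ & $1$ & $1$ & $1/3,\ 1$ & $2$\\ \hline
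$P|S$ & $1/3$ & $0$ & $1/3,\ 2$ & $2$ & $1/3,\ 0$\\ \hline
\end{tabular}
\end{center}
\end{prop}
\begin{proof}
The first row holds because $\D$ sends a block of positive dimension to a block of the same dimension. The entries for $F|S$ and $E|S$ follow from (\ref{FE}).

We have $h_j=(4/3)_j/(5/3)_j$, so $2h_{j+1}-h_j=\frac35(j+1)(4/3)_j/(8/3)_j$. Expanding $p_b$ in powers of $1-\lambda$ therefore gives
$$P_b|S=\frac\kappa5\,\theta_2^8\,(1-\lambda)\,{}_2F_1(2,4/3;8/3;\lambda).$$
By Pfaff's transformation, $(1-\lambda)\,{}_2F_1(2,4/3;8/3;\lambda)$ is unchanged by $\lambda\mapsto\lambda/(\lambda-1)=\lambda|T$. Hence $P_b|S$ is an even block of dimension $2$. The remaining entries follow from $P_{\bar b}=F-P_b$ and $P_\nu=E+P_b-F$.

Finally, (\ref{dual}) and (\ref{cov}) give $\theta_2^8\,d^2M_h/dm^2=P_b|S$. Since $m|T=-m$, it follows that $M_h|T-M_h$ is a combination of $1$ and $m$. It is $O(\hq^2)$, so it vanishes.
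\end{proof}

\begin{rem}\rm
The evenness of $M_h$ is equivalent to that of the function $f_W$ noted in \cite[(17) and (18)]{KZ}. The decomposition of $p_\nu$ into two blocks at $\lambda=1$ appears in \cite[Section III]{SKZ}.
\end{rem}

\section{Higher-order forms}

Let $\chi_1,\chi_2$ be characters of a group $\G\subset\SL_2(\mathbb R)$. As in \cite{DK}, a holomorphic function $f$ on $\HH$ obeys the {\it second-order law} of weight $k$ and type $(\chi_1,\chi_2)$ on $\G$ if
$$f|_k(\g_1-\chi_1(\g_1))(\g_2-\chi_2(\g_2))=0\qquad\text{for all }\g_1,\g_2\in\G.$$
For a congruence group, $f$ is a {\it holomorphic second-order modular form} if it also has a Fourier expansion with non-negative exponents at every cusp.

The group $\G^0(2)$ consists of the elements of $\SL_2(\Z)$ with even upper right entry. It has coset representatives $1,T,S$, and modulo $\pm1$ it is the free product of $\langle V\rangle$ and $\langle J\rangle$. In particular it is generated by $T^2$ and $V$, and the cusps $\pm1$ are equivalent to $\infty$.

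\begin{thm}\label{group}
The functions $P_{\bar b}$, $P_b$ and $P_\nu$ are holomorphic second-order modular forms of weight $4$ and type $(\mathbf 1,\chi)$ on $\G^0(2)$. None of them obeys a second-order law of weight $4$, of any type, on a subgroup of $\SL_2(\mathbb R)$ that properly contains $\G^0(2)$.
\end{thm}
\begin{proof}
If $f|S$ is an even block of dimension $\beta$, then $f|V=e^{-\pi i\beta}f$. So Proposition \ref{blocks} shows that $F$ transforms under $\G^0(2)$ by $\chi$, that $E$ is invariant, and that $P_{\bar b}|T^2=P_{\bar b}$ and $P_b|V=P_b$. Let $P$ be one of the three functions. By (\ref{FE}), $P|(\g-1)\in\C F$ for both generators, and hence for all $\g\in\G^0(2)$. This is the second-order law. Together with the table, it also gives the expansions at all cusps.

Now let $P$ obey a second-order law of type $(\chi_1,\chi_2)$ on $\G\supset\G^0(2)$. The only line of $\C P+\C F$ stable under $\G^0(2)$ is $\C F$. Indeed, the other eigenline of $T^2$ is spanned by $P_{\bar b}$ (respectively $P_\nu$), and that of $V$ by $P_b$ (respectively $P_\nu+F$). Choose $\g\in\G^0(2)$ with $P|\g\notin\C P$. Then $P|(\g-\chi_1(\g))$ is a non-zero eigenfunction of $\G$ in this plane, so $F$ is an eigenfunction of $\G$.

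Thus $\G$ preserves the zero set $\{\lambda=-1\}$ of $F$. This set is infinite and discrete, so $\G$ is discrete. If $\G\ne\G^0(2)$, its covolume is at most $\pi/2$, and by the Gauss--Bonnet formula it has only one class of cusps. Then $0$ is equivalent to $\infty$, so $F|S$ is a multiple of $F(sz+t)$ for some $s>0$ and real $t$. The leading exponents force $s=1$. But $\hq^{4/3}$ occurs in $F$ and not in $F|S$, a contradiction.
\end{proof}

\section{Uniqueness theorems}

Three lemmas will be needed. The first is the valence formula for $\G(2)$.

\begin{lem}\label{val}
Let $h\ne0$ be holomorphic on $\HH$ and transform under $\G(2)$, in even weight $k$, by a unitary character. Suppose that $h$, $h|S$ and $h|TS$ grow at most exponentially as $y\to\infty$. Then they are blocks, of dimensions $\nu_\infty,\nu_0,\nu_1$ say, and
$$d:=k/2-\nu_\infty-\nu_0-\nu_1$$
is a non-negative integer. If $d=0$, then $h$ is a multiple of $\theta_3^{2k}\lambda^{\nu_\infty}(1-\lambda)^{\nu_0}$.
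\end{lem}
\begin{proof}
Since $\G(2)$ is normal in $\SL_2(\Z)$, the three functions are eigenfunctions of $T^2$ with eigenvalues of modulus $1$, and hence blocks. The quotient of $h$ by $\theta_3^{2k}\lambda^{\nu_\infty}(1-\lambda)^{\nu_0}$ is $\G(2)$-invariant and has orders $0,0,-d$ at the cusps. It is therefore a polynomial of degree $d$ in $\lambda$.
\end{proof}

\begin{lem}\label{int}
Let $U$ and $Y$ be $C^2$ functions on the imaginary axis, and put $R=\theta_2^8\,d^2Y/dm^2$.
\begin{enumerate}
\item[(i)] If $\D U$ is a block of dimension $\alpha$ and $U(ir)\to0$ as $r\to\infty$, then $\alpha>0$ and $U$ is a block of dimension $\alpha$.
\item[(ii)] If $R$ is asymptotic to a non-zero multiple of $\hq^\beta$ as $r\to\infty$, then $|Y(ir)|\asymp e^{-\pi\beta r}$ for $\beta<0$, $|Y(ir)|\asymp r$ for $\beta=0$, and $Y(ir)=O(1)$ for $\beta>0$.
\item[(iii)] If $R$ is an even block of dimension $\beta>0$, then $Y=X+c_0+c_1m$ with constants $c_0,c_1$. Here $X$ is an even block of dimension $\beta$ if $\beta\ne1$, and $X=czm+\sum_{n\ge0}x_n\hq^{2n+1}$ if $\beta=1$. In both cases $Y|T\equiv e^{\pi i\beta}Y$.
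\end{enumerate}
\end{lem}
\begin{proof}
In (i), $d^2U/d\ell^2$ is asymptotic to a non-zero multiple of $e^{\alpha\ell}$ as $\ell\to-\infty$, so $U$ would be unbounded if $\alpha\le0$. For $\alpha>0$, two termwise integrations give a block of dimension $\alpha$ with the same density as $U$. It differs from $U$ by a combination of $1$ and $\ell$, which must vanish.

In (ii), $d^2Y/dm^2$ is asymptotic to a non-zero multiple of $|m|^{\beta-2}$ as $m\to0$, and we integrate twice.

In (iii) we integrate $(Y'/\theta_2^4)'=-\pi^2R/\theta_2^4$ termwise, multiply by $\theta_2^4$, and integrate again. The right side is an even block of dimension $\beta-1>-1$. It has a constant term only if $\beta=1$, and this produces the term $czm$.
\end{proof}

The third lemma extends \cite[Theorem 1]{KZ} by allowing logarithmic terms in the functional equation.

\begin{lem}\label{eigen}
Let $Z$ be an even block of positive dimension such that $Z|S\equiv\sigma Z$ for some $\sigma\in\C$. Then $Z$ is a multiple of $m$ or of $\Pi_h$.
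\end{lem}
\begin{proof}
Let $\alpha$ be the dimension, $\e=e^{\pi i\alpha}$ and $h=Z'$. Then $h|T=\e h$ and $h|S=\sigma h+u$ with $u\in M_2(\G(2))$.

If $\alpha\in\Z$, then $h$ and $h|S$ are invariant under $T^2$, so $h$ is invariant under $\G(2)$. Also $h$, $h|S$ and $h|TS=\e\, h|S$ are bounded as $y\to\infty$. Hence $h\in M_2(\G(2))$, so $Z\in L$, and $Z$ is a multiple of $m$.

If $\alpha\notin\Z$, then $h\notin M_2(\G(2))$. The relation $S^2=1$ gives $\sigma=\pm1$ and $u|S=-\sigma u$. Put $v=u|T=u|T^{-1}$. Then
$$h|STS=\e h+\sigma\e u+v|S,\qquad h|T^{-1}ST^{-1}=\sigma\e^{-2}h+\e^{-1}v,$$
so $v|(S-\e^{-1})=-\sigma\e u$ by (\ref{rel}). As $\e\ne\pm1$, the operator $S-\e^{-1}$ is invertible, and it preserves $\C u$. Thus $v\in\C u$, and $\C u$ is stable under $S$ and $T$. This forces $u=0$. Lemma \ref{val} now applies to $h$, with $d=1-3\alpha$. Hence $\alpha=1/3$ and $h$ is a multiple of $\eta^4$.
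\end{proof}

We can now characterize the first two densities. For $B=\Pi_h-\frac12\Pi_{h\bar v}$ and $W=\frac12\Pi_{h\bar v}$, condition (a) below is equivalent to the two symmetries (\ref{dual}).

\begin{thm}\label{pair}
Let $B$ and $W$ be $C^2$ functions on the imaginary axis which tend to $0$ as $r\to\infty$. Assume that
\begin{enumerate}
\item[(a)] $B(ir)+W(i/r)=1/2$ for all $r>0$,
\item[(b)] $\D B+\D W$ is a conformal block, and
\item[(c)] $(\D B)|S$ is an even conformal block.
\end{enumerate}
Then $B+W=\Pi_h$, and $B-W$ is one of the three functions
$$0,\qquad \Pi_h(1-\Pi_h),\qquad \Pi_{hv}.$$
All three occur. In particular, if $B-W>(B+W)(1-B-W)$ at some point, then $\D B=P_b$ and $\D W=P_{\bar b}$.
\end{thm}
\begin{proof}
Put $\Pi=B+W$. By Lemma \ref{int}(i), $\Pi$ is a block of some dimension $\alpha>0$. By (a) and (\ref{cov}),
\begin{equation}\label{RW}
(\D B)|S=-\theta_2^8\,d^2W/dm^2.
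\end{equation}
Lemma \ref{int}(ii) shows that this even block has positive dimension $\beta$. By Lemma \ref{int}(iii), $W$ extends holomorphically to $\HH$, and $W'$ is bounded as $y\to\infty$. With $\e=e^{\pi i\beta}$, that lemma and (a) give
\begin{equation}\label{laws}
W|T\equiv\e W,\qquad W|S=W+\tfrac12-\Pi,\qquad \Pi|S=1-\Pi.
\end{equation}
Consequently
$$W|STS\equiv\e(W-\Pi)-\Pi|TS,\qquad W|T^{-1}ST^{-1}\equiv\e^{-2}W-\e^{-1}\Pi|T^{-1},$$
and (\ref{rel}) yields
\begin{equation}\label{key}
\Pi|TS\equiv(\e-\e^{-2})W-\e\,\Pi+\e^{-1}\Pi|T^{-1}.
\end{equation}

This identity takes the place of a growth condition at the third cusp. Differentiating it, we see that $\Pi'|TS$ is bounded as $y\to\infty$. Since $\Pi'$ is a block and $\Pi'|S=-\Pi'$, Lemma \ref{val} applies to $\Pi'$, with $\nu_\infty=\nu_0=\alpha$ and $\nu_1\ge0$. It gives $d=0$, $\nu_1=1-2\alpha$ and $0<\alpha\le1/2$. In particular $\Pi\notin L$.

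Suppose that $\alpha\ne1/3$. Then $\zeta=e^{2\pi i\alpha}$ is different from $\zeta^{-2}$. Modulo $L$, the operator $T^2$ multiplies $\Pi$ and $\Pi|T^{-1}$ by $\zeta$, it multiplies $\Pi|TS$ by $\zeta^{-2}$, and it multiplies $W$ by $\e^2$. As $\Pi|TS\not\equiv0$, comparison of eigenspaces in (\ref{key}) gives first $\e^2=\zeta^{-2}$ and then $\Pi|T^{-1}\equiv\e^2\Pi$. So the class of $\Pi$ is an eigenvector of $T$ as well as of $S$, and $\Pi|TS$ is congruent to a multiple of $\Pi$. This contradicts $\zeta\neq\zeta^{-2}$.

Hence $\alpha=1/3$, and $\Pi'$ is a multiple of $\eta^4$ by Lemma \ref{val}. The last equation of (\ref{laws}) fixes the constant, so $\Pi=\Pi_h$. Since $1+\xi^2=\xi$ and $\xi^3=-1$, (\ref{key}) now reads
$$(\e-\e^{-2})W\equiv\e^{-1}(\e-1)(\e-\xi^2)\,\Pi_h.$$

If $\e\ne1,\xi^2$, it follows that $W$ is congruent to a multiple of $\Pi_h$, and by (\ref{laws}) this multiple is $W_0:=\frac12\Pi_h$. If $\e=\xi^2$ put $W_0=\frac12\Pi_h^2$, and if $\e=1$ put $W_0=\frac12\Pi_{h\bar v}\equiv-M_h$. In each of the three cases
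\begin{equation}\label{W0}
W_0|S=W_0+\tfrac12-\Pi_h
\end{equation}
by (\ref{dual}), so $W-W_0$ is invariant under $S$. In the last two cases $\beta\ne1$, so $W-W_0\equiv Z$, where $Z$ is zero or an even block of positive dimension with $Z|T=\e Z$. The eigenvalues of $T$ on $m$ and $\Pi_h$ are $-1$ and $\xi$, so Lemma \ref{eigen} gives $Z=0$.

Thus $W-W_0\in L$ in all three cases. It tends to $0$, so it is a multiple of $m$, and it is invariant under $S$, so it vanishes. Since $B-W=\Pi_h-2W$, we obtain the stated list.

Conversely, each pair $(\Pi_h-W_0,W_0)$ satisfies (a) by (\ref{W0}), and clearly satisfies (b). Condition (c) follows from (\ref{RW}), because each $W_0$ is an even block of dimension other than $0$ or $1$, plus a multiple of $m$.
\end{proof}

\begin{rem}\rm
If $B-W$ is read as the probability of crossing in both directions, the first solution makes the two crossing events disjoint and the second makes them independent. The final hypothesis says that they are positively correlated for some $r$. Watts' formula has this property, since $\Pi_{h\bar v}=o(\Pi_h^2)$ as $r\to\infty$. In contrast with \cite[Theorem 3]{KZ}, no parameter remains.

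The constant $\kappa$ is among the conclusions, and one can see where it comes from. If $W|T=W+2\kappa m$, then (\ref{laws}) gives $W|TS=W+\frac12-\Pi_h+2\kappa\ell$. Summing over the three powers of $TS$ gives $0=\frac32-(1+\xi)+2\pi i\kappa$, that is, $\kappa=\sqrt3/(4\pi)$.
\end{rem}

For the third density we do not need duality. Condition (a) below says that the number of clusters crossing a thin strip grows in proportion to its length.

\begin{thm}\label{number}
Let $M$ be an even conformal block of positive dimension. Assume that
\begin{enumerate}
\item[(a)] $rM(ir)$ has a finite non-zero limit as $r\to0$, and
\item[(b)] $(\D M)|S$ is a sum of at most two even conformal blocks.
\end{enumerate}
Then $M$ is a multiple of $\log(1-\lambda)$ or of $\mathcal N_h-\Pi_h$. If moreover $(\D M+\D\Pi_h)|S$ is a conformal block, then $M=\mathcal N_h-\Pi_h$ and $\D M=P_\nu$.
\end{thm}
\begin{proof}
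Let $\alpha$ be the dimension of $M$. Put $\e=e^{\pi i\alpha}$, $Y=M|S$ and $R=(\D M)|S=\theta_2^8\,d^2Y/dm^2$. By (a), $|Y(ir)|\asymp r$ as $r\to\infty$. Hence $R\ne0$, and its leading exponent is $0$ by Lemma \ref{int}(ii). So $R=R_1+R_2$, where $R_1$ is an even block of dimension $0$, and $R_2$ is zero or an even block of dimension $\beta>0$ with $\beta\notin2\Z$.

The constant term of $R_1$ is accounted for by a multiple of $\ell$, because $\theta_2^8\,d^2\ell/dm^2=-\theta_3^4\theta_4^4$ is an even block of dimension $0$. Lemma \ref{int}(iii) therefore gives
$$Y\equiv X_1+X_2.$$
Here $X_1$ is zero or an even block whose dimension is a positive even integer. The function $X_2$ is the one that the lemma attaches to $R_2$, or zero if $R_2=0$.

{\it Case 1: $R_2=0$ or $\beta\in\Z$.} Then $\D M$ and $(\D M)|S$ are blocks of dimensions $\alpha$ and $0$, so $\D M$ transforms under $\G(2)$ by a unitary character. We have $M|TS=\e Y$, and $Y'=u(\hq)+z\hq\,v(\hq)$ with power series $u,v$. By (\ref{cov}), $(\D M)|TS$ is $O(ye^{-\pi y})$ and is annihilated by $(T^2-1)^2$. So Lemma \ref{val} applies, and $\nu_1$ is a positive integer. Since $d=2-\alpha-\nu_1$, we get $\alpha=\nu_1=1$ and $d=0$. Thus $\D M$ is a multiple of $\theta_3^8\lambda=-\D m$, and $M$ is a multiple of $m$.

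{\it Case 2: $R_2\ne0$ and $\beta\notin\Z$.} Put $\omega=e^{\pi i\beta}\ne\pm1$. Then $X_2$, $Y$ and $M$ are not in $L$. By (\ref{rel}), $Y|TS=M|T^{-1}ST^{-1}=\e^{-1}Y|T^{-1}$. This and $S^2=1$ give
\begin{equation}\label{swap}
\begin{split}
(X_1+\omega X_2)|S&\equiv\e^{-1}(X_1+\omega^{-1}X_2),\\
(X_1+\omega^{-1}X_2)|S&\equiv\e\,(X_1+\omega X_2).
\end{split}
\end{equation}
If $X_1=0$, then the class of $Y$, and hence that of $M$, is an eigenvector of $S$. By Lemma \ref{eigen}, $M$ is then a multiple of $\Pi_h$, contrary to (a). So $X_1\ne0$. As $X_1$ is not a multiple of $m$, it is not in $L$.

The classes of $X_1$ and $X_2$ thus span a plane on which $T$ has the eigenvalues $1$ and $\omega$. By (\ref{swap}) this plane is stable under $S$, so it contains the class of $M\equiv(X_1+X_2)|S$. Hence either $\e=\omega$ and $M$ is congruent to a multiple of $X_2$, or $\e=1$ and $M$ is congruent to a multiple of $X_1$. Put $s=\omega+\omega^{-1}$.

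If $\e=\omega$, then solving (\ref{swap}) gives
$$X_1|S\equiv sX_1+(s^2-1)X_2,\qquad X_2|S\equiv-X_1-sX_2.$$
The coefficient $s-1$ of $X_1$ in $M$ must vanish. Then $X_1|S\equiv X_1$, which contradicts Lemma \ref{eigen}.

Therefore $\e=1$, and (\ref{swap}) gives
$$X_1|S\equiv X_1+sX_2,\qquad X_2|S\equiv-X_2.$$
By Lemma \ref{eigen}, $X_2=c\,\Pi_h$ for a constant $c$. So $s=1$, $M\equiv X_1$, and $M|S\equiv M+c\,\Pi_h$. By (\ref{MS}), the function $Z=M-cM_h$ satisfies $Z|S\equiv Z$. If it were not zero, it would be an even block whose dimension is a positive even integer, which Lemma \ref{eigen} excludes. Thus $M=cM_h$.

For the last assertion, observe that
$$\D(cm+\Pi_h)=F-cE/\kappa,\qquad \D(cM_h+\Pi_h)=c(E+P_b)+(1-c)F.$$
Here $c\ne0$. By Proposition \ref{blocks}, the transform by $S$ is a single block only in the second case, and only for $c=1$.
\end{proof}

\begin{rem}\rm
The last hypothesis corresponds to the transformation law in \cite[Theorem 4.5(iii)]{DK}, and the function $\Pi_h$ in it is supplied by Theorem \ref{pair}. The two theorems together thus give all three densities, with their constants. By (\ref{MS}), the formulas of Cardy and Watts can be read off from the expansion of $M_h$ at $r=0$. So, up to a common factor, all the crossing formulas considered here also follow from qualitative properties of the one function $\mathcal N_h-\Pi_h$. This is one precise form of the connection between them suggested in \cite{DK}. Condition (a) cannot be dropped, as $M=\Pi_h^2$ shows.
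\end{rem}

We turn to the characterization of one density by itself. Let $k$ be real, and let $\alpha,\beta_1,\beta_2\ge0$ with $\beta_1-\beta_2\notin2\Z$. We consider functions which, for all $r>0$, have convergent expansions
\begin{equation}\label{exp}
\begin{split}
P(ir)&=\sum_{n\ge0}a_ne^{-\pi(n+\alpha)r},\\
r^{-k}P(i/r)&=\sum_{n\ge0}b_ne^{-\pi(2n+\beta_1)r}+\sum_{n\ge0}c_ne^{-\pi(2n+\beta_2)r}.
\end{split}
\end{equation}
Any of the coefficients may vanish. No transformation law under $S$ is assumed for the two series of the second line separately.

\begin{thm}\label{single}
Assume that $\mu:=\alpha+(\beta_1+\beta_2+1-k)/2$ is positive, and that neither of the numbers $2\alpha+\beta_j-k/2$ is an integer $\le-2$. Then the function
$$\Phi=\theta_3^{2k}\lambda^\alpha(1-\lambda)^{\beta_2}\,{}_2F_1\left(2\alpha+\beta_2-\frac k2,\ \frac{1+\beta_2-\beta_1}2;\ \alpha+\mu;\ \lambda\right)$$
has the form (\ref{exp}). A function $P$ of the form (\ref{exp}) is a multiple of $\Phi$ if and only if
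\begin{equation}\label{growth}
a_n=o\left(n^{k/2-3/4}e^{2\pi\sqrt{\mu n}}\right).
\end{equation}
The statement is false if $o$ is replaced by $O$.
\end{thm}
\begin{proof}
We divide by $\eta^{2k}$ and work in weight $0$. Recall that $\eta^{2k}$ is an even block of dimension $k/6$ without zeros, that $\eta(i/r)^{2k}=r^k\eta(ir)^{2k}$, and that $y^{k/2}|\eta^{2k}|$ is invariant under $\SL_2(\Z)$. Put $\tilde\alpha=\alpha-k/6$, $\tilde\beta_j=\beta_j-k/6$ and $\alpha^*=1-\mu-k/6$, so that
\begin{equation}\label{fuchs}
2(\tilde\alpha+\alpha^*)+\tilde\beta_1+\tilde\beta_2=1.
\end{equation}

{\it The expansions of $\Phi$.} The first one is clear. As a function of $\lambda$, the quotient $\Phi/\eta^{2k}$ solves Riemann's equation with exponents $\tilde\alpha,\alpha^*$ at both $0$ and $\infty$, and $\tilde\beta_1,\tilde\beta_2$ at $1$. All solutions lift to holomorphic functions on $\HH$. The equation is determined by its exponents, so it is invariant under $\lambda\mapsto1/\lambda$. In the variable $v=(1-\lambda)/(1+\lambda)$ this map is $v\mapsto-v$. Since $\beta_1-\beta_2\notin2\Z$, there is a basis of solutions $v^{\tilde\beta_j}g_j(v^2)$, $j=1,2$, with $g_j$ holomorphic at $0$. As $v|S=\lambda/(2-\lambda)$ is an odd function of $\hq$, their transforms by $S$ are even blocks. This gives the second expansion.

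{\it The coefficients of $\Phi$.} Put $\mu'=\max(\mu-1,0)$. We claim that they grow polynomially if $\mu'=0$, and are
\begin{equation}\label{coef}
O\left(n^{k/2-3/4}e^{2\pi\sqrt{\mu' n}}\right)\quad\text{if }\mu'>0.
\end{equation}
Let $\UU$ be the span of the $\SL_2(\Z)$-translates of the solutions of Riemann's equation. It has finite dimension, since $\G(2)$ preserves the solution space. By the method of Frobenius, every element of $\eta^{2k}\UU$ is a sum of blocks of dimension $\ge-\mu'$ and of $z$ times blocks of dimension $\ge0$. In particular $T^j$ has norm $O(1+|j|)$ on $\UU$.

Let $0\le x\le2$ and $0<y\le1/2$. Write $z=\g z_0$, where $z_0=x_0+iy_0$ lies in the standard fundamental domain. Then $y_0\le1/y$, and the entries of $\g$ are $O(1/y)$. Euclid's algorithm expresses $\g$ as a product of $O(\log(1/y))$ factors $S$ and $T^j$, with $\prod(1+|j|)$ bounded by a power of $1/y$. The norm of $\g$ on $\UU$ is therefore bounded by a power of $1/y$, and for some $K$
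\begin{equation}\label{minor}
\Phi(z)\ll y^{-K}e^{\pi\mu' y_0}.
\end{equation}
The $n$th coefficient of $\Phi$ is bounded by $e^{\pi(n+\alpha)y}\int_0^2|\Phi(x+iy)|\,dx$. If $\mu'=0$, we take $y=1/n$.

Let $\mu'>0$. If $x$ is at distance at least $y$ from $\Z$, then $y_0\le1/(2y)$, and we use (\ref{minor}). If $|x-j|\le y$ for an integer $j$, write $z=j-1/\tau$. Then $|\tau|\asymp{\rm Im}\,\tau\asymp1/y$ and ${\rm Im}\,\tau\le1/y-(x-j)^2/(2y^3)$. The description of $\eta^{2k}\UU$ gives
$$\Phi(z)\ll y^{-k}\exp\left(\frac{\pi\mu'}y-\frac{\pi\mu'(x-j)^2}{2y^3}\right).$$
Altogether $\int_0^2|\Phi|\,dx\ll y^{3/2-k}e^{\pi\mu'/y}$, and the choice $y=\sqrt{\mu'/n}$ proves (\ref{coef}).

It follows that $\Phi$ satisfies (\ref{growth}). Replacing $\alpha$ by $\alpha+1$ replaces $\mu$ by $\mu+1$. This yields a second function of the form (\ref{exp}), not a multiple of $\Phi$, which by (\ref{coef}) satisfies (\ref{growth}) with $O$ in place of $o$.

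{\it Uniqueness.} Let $P$ satisfy (\ref{exp}) and (\ref{growth}). After subtracting a multiple of $\Phi$ we may assume $a_0=0$. We must show that $f=P/\eta^{2k}$ vanishes, so suppose it does not. By (\ref{exp}), $f$ is a block whose dimension lies in $\tilde\alpha+\Z_{\ge1}$. Also $f=f_1+f_2$, where $f_j|S$ is zero or an even block with dimension in $\tilde\beta_j+2\Z_{\ge0}$. Thus $f_j|V=\omega_jf_j$, where the numbers $\omega_j=e^{-\pi i\tilde\beta_j}$ are distinct.

If $f=f_j$ for one value of $j$, then Lemma \ref{val} applies to $f$, and $\nu_1=\nu_\infty$ because $TS=VT^{-1}$. It shows that $2\tilde\alpha+\tilde\beta_j=2\alpha+\beta_j-k/2$ is an integer $\le-2$, which has been excluded.

So $f_1$ and $f_2$ span a plane stable under $V$, with basis $f$, $f|V^{-1}$. This plane is stable under $T^2$ as well. Indeed $f|T^2\in\C f$, and $J^2=1$ gives
$$(f|V^{-1})|T^2=f|T^{-2}V\in\C\,f|V.$$
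The non-zero Wronskian
$$w=f\,(f|V)'-f'\,(f|V)=(\omega_2-\omega_1)(f_1f_2'-f_1'f_2)$$
therefore transforms under $\G^0(2)$, in weight $2$, by the determinant of the action on the plane. This character is unitary, since it equals $\omega_1\omega_2$ at $V$ and $\pm1$ at $J$.

We have $2\sqrt{\mu n}-ny=\mu/y-y(\sqrt n-\sqrt\mu/y)^2$. Comparison with a Gaussian integral thus shows that (\ref{growth}) implies $P(z)=o(y^{-k}e^{\pi\mu/y})$ as $y\to0$, uniformly in $x$. As $y\to\infty$ we have $1/{\rm Im}\,Vz=y+O(1/y)$, and hence
\begin{equation}\label{fV}
|f(Vz)|=|P(Vz)|\,|z+1|^{-k}|\eta(z)|^{-2k}=o\left(e^{\pi(1-\alpha^*)y}\right).
\end{equation}
By Cauchy's estimate the same bound holds for $(f|V)'$. Since $f$ and $f'$ are $O(e^{-\pi(\tilde\alpha+1)y})$, we obtain $w=o(e^{-\pi(\tilde\alpha+\alpha^*)y})$. So Lemma \ref{val} applies to $w$, with $\nu_\infty=\nu_1>\tilde\alpha+\alpha^*$ and $\nu_0\ge\tilde\beta_1+\tilde\beta_2$. By (\ref{fuchs}) this gives $d<0$, a contradiction.
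\end{proof}

Let $\PP$ be the space of holomorphic functions on $\HH$ that are $O(|z|^K+y^{-K})$ for some $K>0$. It is stable under $\SL_2(\Z)$. A block of non-negative dimension lies in $\PP$ exactly when its coefficients grow at most polynomially.

\begin{cor}\label{three}
The functions $P_{\bar b}(z)$, $P_\nu(z)$ and $(P_b|S)(z/2)$ are, up to a constant factor, the only solutions of (\ref{exp}) and (\ref{growth}) with $k=4$ and
$$(\alpha,\beta_1,\beta_2)=(1,1/3,2),\qquad(2,1/3,0),\qquad(1,2/3,2),$$
respectively. The values of $\mu$ are $2/3$, $2/3$ and $5/6$.
\end{cor}
\begin{proof}
The expansions are given by Proposition \ref{blocks}, so it remains to check (\ref{growth}). Differentiating Watts' formula gives $P_{\bar b}=\kappa\,\theta_4^8\lambda\,{}_2F_1(2,4/3;5/3;\lambda)$, which is $\kappa\Phi$ for the first triple. Since $\mu<1$, the preceding proof shows that $P_{\bar b}\in\PP$. By (\ref{FE}), $P_\nu$ and $P_b|S$ lie in $\PP$ as well.
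\end{proof}

\begin{rem}\rm
The bound (\ref{growth}) is used only through (\ref{fV}). It can therefore be omitted if $\eta^{2k}f_1$ is a block of dimension $>-\mu$, as the auxiliary form of \cite{DK} is assumed to be.

Wronskians and Riemann's equation are standard tools for vector-valued modular forms of rank two (\cite{FM}, \cite{G}), and the argument for (\ref{minor}) follows \cite{KMas}. In those works the representation is given in advance, whereas here it is produced by the relation $J^2=1$. A comparable finiteness phenomenon for $\SL_2(\Z)$ is used in \cite{CKMRV}.
\end{rem}

\section{Optimality of the hypotheses}\label{sharp}

We first determine how far the evenness in Theorem \ref{pair} can be relaxed. In the next statement the three block conditions involve only $\G(2)$, as in \cite{DK}, and the dimensions are again unknown.

\begin{thm}\label{asym}
Theorem \ref{pair} remains true if {\rm (c)} is replaced by
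\begin{enumerate}
\item[(c$'$)] $\D W$ and $(\D B)|S=\sum_{n\ge0} b_n\hq^{n+\beta}$ are conformal blocks, and
$$\sum_{n\le N}|b_{2n+1}|^2=o(N^4)\qquad\text{as }N\to\infty.$$
\end{enumerate}
It becomes false if $o(N^4)$ is replaced by $O(N^4)$.
\end{thm}
\begin{proof}
The three solutions satisfy (c$'$), so it is enough to deduce (c). As before, $\Pi=B+W$ is a block with $\Pi|S=1-\Pi$, and $\beta>0$. By (\ref{cov}), $\D\Pi$ is an eigenfunction of $T^2$ and $V^2$. Also $\D W$ is an eigenfunction of $T^2$, and $\D B=\D\Pi-\D W$ is one of $V^2$. All these eigenvalues have modulus $1$. Hence $\G(2)$ acts on the span of $\D B$ and $\D W$ in triangular form, with unitary characters on the diagonal. Since $\G(2)$ is normal, the same holds on the finite-dimensional span $\UU$ of their $\SL_2(\Z)$-translates.

Let $R=(\D B)|S$, and suppose that its odd part
$$Q=\tfrac12\left(R-e^{-\pi i\beta}R|T\right)=\sum_{n\ge0} b_{2n+1}\hq^{2n+1+\beta}\in\UU$$
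is not zero. In a triangular basis, the last non-zero coordinate of $Q|\g$ has the same modulus for all $\g\in\G(2)$. So $Q|\g$ stays away from $0$ in any norm on $\UU$. Choose a small disc $\Delta$ about $i$ whose translates under $\G(2)$ are disjoint. For some $\delta>0$ we then have
$$\int_{\g\Delta}|Q|^2y^2\,dx\,dy=\int_\Delta\big|Q|\g\big|^2y^2\,dx\,dy\ge\delta\qquad(\g\in\G(2)).$$
The region $\{|x|\le2,\ y\ge t\}$ contains a translate $\g\Delta$ for each bottom row $\pm(c,d)$ with $c^2+d^2\le1/(2t)$. The integral of $|Q|^2y^2$ over this region is therefore $\gg1/t$ as $t\to0$. On the other hand, Parseval's identity and (c$'$) give $\int_{-2}^2|Q|^2\,dx=o(y^{-4})$ as $y\to0$, so the same integral is $o(1/t)$. This contradiction proves (c).

For the second assertion let $0<\alpha<1/2$, $\alpha\ne1/3$, and take
$$B=W=\frac{\Gamma(2\alpha)}{2\,\Gamma(\alpha)^2}\int_0^\lambda(t(1-t))^{\alpha-1}\,dt,$$
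half the generalized Cardy function of \cite{KZ}. Then (a), (b) and the block conditions in (c$'$) hold. The form $B'$ has the positive orders $\alpha,\alpha,1-2\alpha$ at the three cusps. By (\ref{cov}), $R$ is a cusp form of weight $4$ on $\G(2)$ with unitary character. So $y^2|R|$ is bounded, and Parseval's identity at $y=1/N$ gives $\sum_{n\le N}|b_n|^2=O(N^4)$. But $B+W\ne\Pi_h$.
\end{proof}

Finally, we show that the sets of exponents in Corollary \ref{three} are maximal. We use the following case of Knopp's theorem on Eichler cohomology (\cite{K}; see \cite{KMaw} for all real weights). If a subgroup $\G$ of finite index in ${\rm PSL}_2(\Z)$ acts on $\PP$ in weight $4$, twisted by a unitary character, then $H^1(\G,\PP)=0$. The functions we obtain are analogous to the generating functions of Radchenko and Viazovska \cite{RV}.

\begin{thm}\label{max}
Let $k=4$, let $(\alpha,\beta_1,\beta_2)$ be one of the triples of Corollary \ref{three}, and choose one of the two expansions in (\ref{exp}). Let $\nu\ge0$ be any number that is not among its exponents. Then there is a function, with coefficients of polynomial growth, that satisfies (\ref{exp}) with the term $e^{-\pi\nu r}$ added to the chosen expansion.
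\end{thm}
\begin{proof}
Since $\G^0(2)$ is the free product of $\langle V\rangle$ and $\langle J\rangle$, Knopp's theorem has the following consequence. If $|\omega|=1$, $\sigma=\pm1$, and $g_1,g_2\in\PP$ satisfy $g_2|(J+\sigma)=0$, then there is $f\in\PP$ with $f|(V-\omega)=g_1$ and $f|(J-\sigma)=g_2$.

Let $\varphi\in\PP$, $\psi=\varphi|(T^2-1)$ and $\omega=e^{-\pi i\beta_1}$. First choose $G\in\PP$ with
$$G|(V-\omega)=0,\qquad G|(J+1)=\psi|(J+1).$$
Then $(\psi-G|J)|(J+1)=0$, so we may choose $f\in\PP$ with
$$f|(V-1)=G,\qquad f|(J-1)=\psi-G|J.$$
We get $f|T^2=f|VJ=f+\psi$, so $f-\varphi$ is invariant under $T^2$. Moreover $f|(V-1)(V-\omega)=0$, so $f$ is a sum of two eigenfunctions of $V$ in $\PP$. As $0<\beta_1<2$, it follows that
$$f-\varphi=\sum_{n\ge0}a_n\hq^n,\qquad f|S=\sum_{n\ge0}b_n\hq^{2n+\beta_1}+\sum_{n\ge0}c_n\hq^{2n},$$
with coefficients of polynomial growth.

We may add to $f$ any combination of $\theta_4^8=1+\cdots$ and $\theta_2^4\theta_3^4=16\hq+\cdots$, whose transforms by $S$ are even blocks of dimensions $2$ and $0$. In this way we arrange that $a_0=c_0=0$ for the first and third triples, and that $a_0=a_1=0$ for the second. For the first expansion, take $\varphi=\hq^\nu$, and the required function is $f$. For the second, take $\varphi=-\hq^\nu|S$, and the required function is $f-\varphi$.
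\end{proof}

\begin{rem}\rm
If either block in the second line of (\ref{exp}) is not required to be even, or if a third block is allowed, Theorem \ref{max} gives an infinite-dimensional space of solutions of polynomial growth. So Corollary \ref{three} has no analogue on $\G(2)$.

Nor can the condition at the cusp $-1$ simply be deleted from \cite[Theorem 4.5]{DK}. In fact it has to be read uniformly near the cusp, and not only along a ray. The function $\theta_4^8\lambda^2e^\lambda$ is a $\G(2)$-invariant block of weight $4$ and dimension $2$, and it tends to $0$ along both $i/r$ and $-1+i/r$ as $r\to\infty$, so it could otherwise be added to any solution.
\end{rem}

\end{document}
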